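\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GL}{\mathit{GL}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}

\title{On the Length of Products in\\ Finite Rational Matrix Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a finite semigroup of rational $n\times n$-matrices with an arbitrary
generating set. Bumpus, Haase, Kiefer, Stoienescu and Tanner proved that each of
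its elements is a product of $2^{O(n^2\log n)}$ generators. We prove the bound
$2^{O(K\log(2+(n\log n)/K))}$, where $K=n+\log\gamma$ and $\gamma$ is the largest
order of a subgroup. For $\gamma\le 2^{O(n)}$ this is $2^{O(n\log\log n)}$, and
the exponent is optimal up to the factor $\log\log n$. That case includes all
aperiodic semigroups and, more generally, all semigroups whose subgroups are
solvable. The bound is $2^{o(n\log n)}$ whenever $\gamma\le 2^{o(n\log n)}$, and
it never exceeds $2^{O(n\log n)}$.
\end{abstract}

\section{Introduction}\label{sec-intro}

\paragraph*{Subgroups of Matrix Semigroups}

A \emph{subgroup} of a semigroup is a subset that forms a group under the
semigroup operation; its neutral element may be any idempotent. A finite
semigroup is \emph{aperiodic} if its subgroups are trivial. Every subgroup of a
semigroup of rational $n\times n$-matrices embeds in $\GL(n,\Q)$. The largest
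order $g(n)$ of a finite subgroup of $\GL(n,\Q)$ satisfies
$2^n n!\le g(n)\le (2n)!$; see~\cite[Chapter~IX]{Newman}. Orders as large as
$2^{\Omega(n\log n)}$ are special, however. Solvable subgroups, for instance,
have order $2^{O(n)}$.

\paragraph*{Size Bounds}

The cardinality of a finite rational matrix semigroup is not bounded by any
function of the dimension alone. Mandel and Simon~\cite{MandelSimon} bounded it
in terms of the dimension and the number of generators. For \emph{irreducible}
semigroups, which have no nontrivial invariant subspace, the dimension does
suffice. Kiefer and Ryzhikov~\cite{KieferRyzhikov} showed in 2026 that these have
at most $3^{n^2}$ elements, and Steinberg~\cite{Steinberg} gave a short proof by
reduction modulo~$3$. There are aperiodic irreducible examples with
$2^{\lfloor n^2/4\rfloor}$ elements~\cite{KieferRyzhikov}.

\paragraph*{Length Bounds}

How many factors are needed to write an element of a finite matrix semigroup as
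a product of given generators? For nonnegative integer matrices, Weber and
Seidl~\cite{WeberSeidl} proved in 1991 an upper bound of $O(n!)$ and a lower
bound of $2^{n-2}$. Panteleev~\cite{Panteleev} raised the lower bound to
$2^{n+\Omega(\sqrt{n\log n})}$.

For rational matrices, Bumpus, Haase, Kiefer, Stoienescu and
Tanner~\cite{BHKST} obtained the upper bound
$2^{n(2n+3)}g(n)^{n+1}\in 2^{O(n^2\log n)}$. Ait El Manssour et
al.~\cite{Revisiting} recast that proof in terms of factorisation forests. A
recent theorem of Guttenberg et al.~\cite{Guttenberg} on quotients of matrix
semigroups specialises to the bound $2^{2n(n+3)}\gamma^n$, where $\gamma$ bounds
the orders of the subgroups. These arguments lose an exponential factor at each
of the $n$ possible ranks. So their exponent is quadratic in~$n$ even for
aperiodic semigroups, as is the exponent obtained by counting the elements of an
irreducible semigroup.

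\paragraph*{Our Contribution}

For $n,\gamma\ge 1$ put
\[
 K:=n+\log\gamma
 \qquad\text{and}\qquad
 \varphi(n,\gamma):=K\log\Bigl(2+\frac{n\log n}{K}\Bigr).
\]

\begin{theorem}\label{thm-intro}
Suppose that $\M\subseteq\Q^{n\times n}$ generates a finite semigroup whose
subgroups have order at most~$\gamma$. Then every element of this semigroup is a
product of at most $2^{O(\varphi(n,\gamma))}$ matrices from~$\M$. The implied
constant is absolute.
\end{theorem}

In particular the length is at most $(2^n\gamma)^{O(\log\log n)}$. It is at most
$2^{o(n\log n)}$ whenever $\gamma\le2^{o(n\log n)}$, and the choice
$\gamma=(2n)!$ gives $2^{O(n\log n)}$ for every finite semigroup. For a large
class of semigroups the theorem nearly closes the gap to the lower bounds.

\begin{corollary}\label{cor-solvable}
Suppose that $\M\subseteq\Q^{n\times n}$ generates a finite semigroup whose
subgroups are solvable. Then products of length $2^{O(n\log\log n)}$ exhaust the
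semigroup. Length $2^{n-o(n)}$ can be necessary, even in the aperiodic case.
\end{corollary}

The best conceivable bound is $2^{O(n)}$ for all finite semigroups. We neither
prove nor refute it.

The proof of Theorem~\ref{thm-intro} has three parts. First, we consider
conditions on a word that a linear representation of exponential dimension can
check, such as the image of one vector modulo a small prime. We show that
\emph{doubling} the number of such conditions increases our bound on the
shortest word satisfying them by a factor of only $(2^n\gamma)^{O(1)}$. Second,
although it may take $n$ vectors to determine a matrix, we show for completely
reducible monoids that every long word has a factor that may be replaced by any
word satisfying only $O(\log n)$ conditions. Third, we reduce the general case to
the completely reducible one at a cost of $2^{O(n)}$.

Several ingredients come from earlier work. Exterior powers were used to control
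ranks in~\cite{Hrushovski,BHKST}. Reduction modulo~$3$ goes back to Minkowski for
groups and was applied to irreducible semigroups in~\cite{Steinberg}. Isolating
the identity of a finite group by a polynomial in the trace is an idea of
Blichfeldt; see~\cite{Serre}. Shortening words modulo the radical is a familiar
device in the study of lengths of algebras. The pumping step in
Section~\ref{sub-general} is a form of the classical argument for block
triangular matrices; see~\cite[Chapter~9]{BerstelReutenauer}.

Section~\ref{sec-prelim} fixes notation, Section~\ref{sec-main} contains the
proof of Theorem~\ref{thm-intro}, and Section~\ref{sec-applications} derives
Corollary~\ref{cor-solvable} and a consequence for weighted automata.

\section{Preliminaries}\label{sec-prelim}

Logarithms are to base~$2$, and all implied constants are absolute. Matrices act
on rows from the right and on columns from the left. For an integer matrix~$C$
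and a prime~$p$, we write $\rk C$ and $\rk_p C$ for its rank over $\Q$ and
over~$\F_p$.

Let $\Sigma$ be a finite alphabet and $M:\Sigma^*\to\Q^{n\times n}$ a monoid
morphism with finite image~$S$. A word is \emph{reduced} if no shorter word has
the same image. Factors of reduced words are reduced. We write $\diam M$ for the
largest length of a reduced word. We call $S$ \emph{completely reducible} if
$\Q^n$ is a direct sum of invariant subspaces on which $S$ acts irreducibly.

\paragraph*{Modules and Tests}

For a field~$\F$, the monoid algebra $\F S$ consists of the formal linear
combinations of elements of~$S$. Modules are finite-dimensional right modules,
and $S$ acts diagonally on tensor products. The \emph{radical}~$R$ of $\F S$
consists of the elements that annihilate every simple module. The \emph{Loewy
length} $\lambda(E)$ of a module~$E$ is the least $k$ with $ER^k=0$. We have
$\lambda(E)\le\dim E$, and each $ER^i/ER^{i+1}$ is a direct sum of simple modules.

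We use the following standard facts about finite
monoids~\cite{GMS,RhodesSteinberg}. Call idempotents $e,f$ \emph{equivalent} if
$SeS=SfS$.
\begin{itemize}
\item Every simple module~$L$ has an \emph{apex}, that is, an idempotent~$e$ such
that for all $s\in S$ we have $Ls\ne0$ if and only if $e\in SsS$. The apexes
of~$L$ form one equivalence class.
\item An element $s\in eSe$ satisfies $e\in SsS$ only if it is a unit of the
monoid $eSe$.
\item Every subgroup of a homomorphic image of~$S$ is the image of a subgroup
of~$S$.
\end{itemize}

A \emph{test of dimension~$D$} is a function $\psi:S\to\F_3$ of the form
$\psi(s)=f(vs)$, where $v$ lies in an $\F_3S$-module of dimension at most~$D$ and
$f$ is a linear form on that module. An element~$s$ \emph{passes} the test if
$\psi(s)\ne0$, and a word passes if its image does. By taking tensor products,
the product of tests of dimensions $D$ and~$D'$ is a test of dimension $DD'$.

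\paragraph*{Short Lattice Vectors}

The next lemma provides small invariant sets of vectors.

\begin{lemma}\label{lem-orbits}
Let $S\subseteq\Q^{n\times n}$ be a finite irreducible monoid. After a change of
basis, $S\subseteq\Z^{n\times n}$, and there are a set $A$ of integer rows and a
set $B$ of integer columns with the following properties. Each of the two sets is
$S$-invariant, spans the whole space, and consists of vectors that are pairwise
distinct modulo~$3$. Moreover, $|ab|\le n^2$ for all $a\in A$ and $b\in B$.
\end{lemma}
\begin{proof}
The lattice $\sum_{s\in S}\Z^ns$ is invariant; take a basis of it. Let
$\|x\|:=\max_{s\in S}\|xs\|_2$ for $x\in\R^n$. No element of~$S$ increases this
norm on rows, or the dual norm $\|\cdot\|^*$ on columns. Let $a_0$ and $b_0$ be a
shortest nonzero integer row and column for these norms, and put $A:=a_0S$ and
$B:=Sb_0$. Both sets span, by irreducibility. Two elements of~$A$ are at distance
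at most $2\|a_0\|$, while nonzero elements of $3\Z^n$ have norm at least
$3\|a_0\|$. So the elements of $A$, and likewise those of~$B$, are distinct
modulo~$3$.

By John's theorem there is a Euclidean norm with
$|x|\le\|x\|\le\sqrt n\,|x|$. By Minkowski's theorem, a Euclidean lattice of
covolume~$c$ has a nonzero vector of length at most $\sqrt n\,c^{1/n}$. A lattice
and its dual have reciprocal covolumes. Hence
$|ab|\le\|a_0\|\,\|b_0\|^*\le n^{3/2}$.
\end{proof}

\section{Proof of Theorem~\ref{thm-intro}}\label{sec-main}

We work with the following version for monoids.

\begin{theorem}\label{thm-main}
If $M:\Sigma^*\to\Q^{n\times n}$ is a monoid morphism with finite image~$S$, and
all subgroups of~$S$ have order at most~$\gamma$, then
$\diam M\le 2^{O(\varphi(n,\gamma))}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-intro}]
Adjoining the identity matrix creates no new nontrivial subgroup. Given a
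nonempty product of generators, keep its first factor and shorten the rest by
Theorem~\ref{thm-main}.
\end{proof}

For the rest of this section, $M$, $S$ and $\gamma$ are as in
Theorem~\ref{thm-main}.

\subsection{The Completely Reducible Case}\label{sub-reducible}

The goal of this subsection is the following special case.

\begin{proposition}\label{prop-reducible}
If $S$ is completely reducible, then $\diam M\le2^{O(\varphi(n,\gamma))}$.
\end{proposition}

Let $R$ be the radical of $\F_3S$, and let $d:=\dim(\F_3S/R)$. Our first lemma
shows that $d$ is small when the subgroups are small, however large $S$ may be.

\begin{lemma}\label{lem-semisimple}
We have $d\le 2^{11n}\gamma^2$.
\end{lemma}
\begin{proof}
Let $e\in S$ be an idempotent of rank~$r$, and let $G$ be the group of units of
$eSe$. Write $e=\beta\alpha$ with $\alpha\in\Q^{r\times n}$,
$\beta\in\Q^{n\times r}$ and $\alpha\beta=I_r$. The map
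$ese\mapsto\alpha s\beta$ is a faithful representation of the finite monoid
$eSe$. Hence $\det(\alpha s\beta)$ is $\pm1$ if $ese\in G$, and $0$ otherwise.
Let $\chi$ be the character of this representation on~$G$.

Extend any complex representation $W$ of~$G$ by zero to $eSe$, and let $h(W)$ be
the rank of the block matrix $(W(ess'e))_{s,s'\in S}$. Then $h$ is additive on
direct sums, so it defines a linear form on the span of the characters of~$G$.
For the character $\chi^k$, the block at $(s,s')$ is
\[
 \det(\alpha s\cdot s'\beta)^2\,(\alpha s\cdot s'\beta)^{\otimes k}.
\]
So the Cauchy--Binet formula gives $0\le h(\chi^k)\le\binom nr^2n^k\le4^nn^k$.
The values of $\chi$ are integers between $-r$ and~$r$, and the value $r$ is
taken only at~$e$. Therefore
\[
 \prod_{j=-r}^{r-1}(\chi-j)=\frac{(2r)!}{|G|}\,\chi_{\mathrm{reg}},
\]
where $\chi_{\mathrm{reg}}$ is the regular character. Expanding the product and
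applying $h$, we get
\[
 h(\chi_{\mathrm{reg}})\le 4^n\,\frac{(n+r)^{2r}}{(2r)!}\,|G|
 \le 4^n\exp(2n)\,\gamma\le 30^n\gamma .
\]
Consider the $0/1$-matrix that has a $1$ at $(s,s')$ exactly when $ess'e=e$. It
is a submatrix of the block matrix of the regular representation. So its row
space $E_e$ over~$\F_3$ has dimension at most $30^n\gamma$. This row space is a
module, in which $s''$ sends the row of $s$ to the row of $ss''$.

Suppose that $\theta\in\F_3S$ annihilates $E_e$. Then $e$ has coefficient zero in
$es\theta s'e$ for all $s,s'\in S$. Replacing $s$ by $g^{-1}s$ shows that every
$g\in G$ has coefficient zero, too. If $L$ is a simple module with apex~$e$, it
follows that $Les\theta s'e=0$ for all $s,s'$. The spaces $Les$ span~$L$, and
$\{v\in L: vSe=0\}$ is a proper submodule, hence zero. Thus $L\theta=0$.

It remains to count the classes of idempotents. The idempotent $e$ acts
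nontrivially on the exterior power $\bigwedge^r\Q^n$, hence on one of its
composition factors. Let $f$ be an apex of that factor. Then $f=ses'$ for some
$s,s'\in S$, and $\rk f\ge r$. Since $s(es'fse)s'=f$, the element $es'fse$ has
rank~$r$ and so lies in~$G$. Hence $e$ and $f$ are equivalent. So there are at
most $\sum_r\binom nr=2^n$ classes.

Choose one idempotent~$e$ from each class. We have shown that $R$ contains the
common annihilator of the modules~$E_e$. Hence
$d\le 2^n(30^n\gamma)^2\le2^{11n}\gamma^2$.
\end{proof}

The product of $k$ tests of dimension~$D$ has dimension $D^k$. The next lemma
finds words passing all $k$ tests whose length can be far below this number.

\begin{lemma}\label{lem-tests}
Suppose that a word~$u$ passes $k$ given tests of dimension~$D$, and that
\[
 |u|\ \ge\ d\,D\,(2d^2)^{\lceil\log k\rceil}.
\]
Then some shorter word passes these tests.
\end{lemma}
\begin{proof}
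For modules $E,E'$, filter $E\otimes E'$ by the submodules
$\sum_{a+b=j}ER^a\otimes E'R^b$, for $j\ge0$. There are at most
$\lambda(E)+\lambda(E')$ nonzero successive quotients. Each is a direct sum of
modules $L\otimes L'$ with $L,L'$ simple. These have dimension at most $d^2$, so
$R^{d^2}$ annihilates them. Thus
\[
 \lambda(E\otimes E')\le 2d^2\max\{\lambda(E),\lambda(E')\}.
\]
Apply this along a balanced binary tree. It follows that the product $\psi$ of
the $k$ tests comes from a module of Loewy length at most
$\ell:=D(2d^2)^{\lceil\log k\rceil}$. So the linear extension of $\psi$ to
$\F_3S$ vanishes on $R^\ell$.

The span in $\F_3S/R$ of the images of the words of length at most~$j$ grows
strictly with~$j$ until it is the whole algebra. Hence words of length less
than~$d$ suffice to span it. Write $u=u_1\cdots u_\ell$ with all $|u_i|\ge d$.
Choose linear combinations $\theta_i\in\F_3S$ of images of words of length less
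than~$d$ such that $M(u_i)-\theta_i\in R$. Then $\psi$ vanishes on
$(M(u_1)-\theta_1)\cdots(M(u_\ell)-\theta_\ell)$. Expanding this product
expresses $\psi(M(u))\ne0$ as a linear combination of values of $\psi$ on images
of shorter words. One of these values is nonzero.
\end{proof}

A finite subgroup of $\GL(n,\Q)$ has only $n^{O(j)}$ elements $g$ with
$\rk(g-I_n)\le j$. We need a version of this fact in which there is no finite
rational group, but only a pair of almost invariant sets and a matrix of low
rank.

\begin{lemma}\label{lem-count}
Let $n\ge50$ and $\epsilon:=n^{-12}$. Let $X,Y$ be nonempty finite subsets of a
group. Let $F:XY\to\Z^{n\times n}$ be injective, with all entries of its values
in $[-n^2,n^2]$, and suppose that the block matrix $(F(xy))_{x\in X,\,y\in Y}$ has
rank at most~$n$. Then for every integer $j\ge1$, at most $n^{9j}$ group
elements~$g$ satisfy
\begin{gather*}
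 |Xg\setminus X|\le\epsilon|X|,\qquad |gY\setminus Y|\le\epsilon|Y|,\\
 \rk\bigl(F(xgy)-F(xy)\bigr)_{x\in X\cap Xg^{-1},\,y\in Y}\le j .
\end{gather*}
\end{lemma}
\begin{proof}
Let $\G$ be the set of these elements. The \emph{mass} $\mu$ of a subset of $X$,
or of~$Y$, is its cardinality divided by $|X|$, or by~$|Y|$, respectively.

\emph{Step 1: a robust submatrix.}
For a pair $Z=(X',Y')$ with $X'\subseteq X$ and $Y'\subseteq Y$, let $h(Z)$ be
the rank of $(F(xy))_{x\in X',\,y\in Y'}$. Put
\[
 b(Z):=\mu(X')-\mu(Y'),\qquad
 c(Z):=\frac{h(Z)}{4n}-\mu(X')-\mu(Y')-\frac{b(Z)^2}{4}.
\]
If the two masses change by $\eta$ in total, the sum of the last three terms
changes by at most $3\eta/2$. Let $Z_0=(X_0,Y_0)$ minimise~$c$. Then:
\begin{equation}\label{eq-robust}
 \text{deleting mass less than $\tfrac1{6n}$ from $X_0$ or from $Y_0$ does not
 lower $h(Z_0)$.}
\end{equation}
Let $\sigma:=2-\mu(X_0)-\mu(Y_0)$. Since $b(Z_0)^2\le|b(Z_0)|\le\sigma$, we have
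$\frac34\sigma-2\le c(Z_0)\le c(X,Y)\le\frac14-2$. So $X_0$ and $Y_0$ have mass
at least $2/3$.

We show that $X_0$ and $Y_0$ are almost invariant. Let $g\in\G$, and put
$Z_1=(X_1,Y_1):=(X_0g\cap X,\ g^{-1}Y_0\cap Y)$. Each of the two masses of~$Z_1$
lies between the corresponding mass of~$Z_0$ and that mass minus~$\epsilon$.
Since $(xg)(g^{-1}y)=xy$, we also have $h(Z_1)\le h(Z_0)$. Hence
$c(Z_1)\le c(Z_0)+3\epsilon$. Put
\[
 Z_+:=(X_0\cup X_1,\ Y_0\cap Y_1),\qquad Z_-:=(X_0\cap X_1,\ Y_0\cup Y_1).
\]
Ranks of submatrices satisfy $h(Z_+)+h(Z_-)\le h(Z_0)+h(Z_1)$. (This is
submodularity of column rank after an identity matrix has been appended: deleting
a row lowers the rank to one less than the rank obtained by adding the
corresponding unit column.) With
\[
 \eta_+:=\mu(X_1\setminus X_0)+\mu(Y_0\setminus Y_1),\qquad
 \eta_-:=\mu(X_0\setminus X_1)+\mu(Y_1\setminus Y_0),
\]
we have $b(Z_\pm)=b(Z_0)\pm\eta_\pm$ and $b(Z_1)=b(Z_0)+\eta_+-\eta_-$. Therefore
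\[
 2c(Z_0)\le c(Z_+)+c(Z_-)\le c(Z_0)+c(Z_1)-\tfrac12\eta_+\eta_- .
\]
So $\eta_+\eta_-\le6\epsilon$. Also $|\eta_+-\eta_-|\le\epsilon$. It follows that
$\eta_+,\eta_-\le\delta:=4n^{-6}$. Consequently, right multiplication by $g$ or
by $g^{-1}$ moves mass at most $\delta$ out of~$X_0$, and left multiplication
by~$g$ moves mass at most $\delta$ out of~$Y_0$.

\emph{Step 2: a matrix for each $g\in\G$.}
Let $h:=h(Z_0)\le n$. For $x\in X_0$ and $y\in Y_0$ write $F(xy)=A_xB_y$ with
$A_x\in\Q^{n\times h}$ and $B_y\in\Q^{h\times n}$. By~\eqref{eq-robust}, the rows
of the $A_x$ span $\Q^h$ even if a set of indices of mass less than
$\frac1{6n}$ is omitted. The same holds for the columns of the~$B_y$.

For $x\in X_0\cap X_0g^{-1}$ and $y\in Y_0\cap g^{-1}Y_0$ we have
$A_{xg}B_y=A_xB_{gy}$. The columns of these $B_y$ span. So every linear relation
among the rows of these $A_x$ also holds among the corresponding rows of the
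$A_{xg}$. Both families of rows span. Hence there is $T_g\in\GL(h,\Q)$ with
\[
 A_{xg}=A_xT_g\qquad\text{whenever } x,xg\in X_0 .
\]
For such $x$ and all $y\in Y_0$ we get $F(xgy)-F(xy)=A_x(T_g-I_h)B_y$. So
$\rk(T_g-I_h)\le j$.

\emph{Step 3: eigenvalues.}
Let $g,g'\in\G$, and put $k:=gg'^{-1}$, $T:=T_gT_{g'}^{-1}$ and $J:=n^4$. Let
$X^*$ consist of those $x$ for which $x,xg,xk,xkg,\ldots,xk^J$ all lie in~$X_0$.
Then $X_0\setminus X^*$ has mass at most $2J\delta=8n^{-2}<\frac1{6n}$, and
\begin{equation}\label{eq-powers}
 F(xk^iy)=A_xT^iB_y\qquad(x\in X^*,\ y\in Y_0,\ 0\le i\le J).
\end{equation}
Form invertible $h\times h$-matrices $A$ from rows of the $A_x$ with $x\in X^*$,
and $B$ from columns of the~$B_y$. By~\eqref{eq-powers}, the entries of $AB$ and
$AT^JB$ are integers in $[-n^2,n^2]$. Let $\zeta_1,\ldots,\zeta_h$ be the
eigenvalues of~$T$. The polynomial
\[
 \det(zAB-AT^JB)=\det(AB)\prod_{i}(z-\zeta_i^J)
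\]
has integer coefficients whose absolute values sum to at most $N:=(2n^3)^n$. So
its roots have modulus at most~$N$, and
\begin{equation}\label{eq-modulus}
 |\zeta_i|\le N^{1/J}\le 1+\tfrac1{3n}.
\end{equation}
Let $p$ be a prime, and extend $|\cdot|_p$ to the algebraic numbers. By Gauss's
lemma, $\prod_i\max\{1,|\zeta_i|_p\}$ is the largest $p$-adic absolute value of a
coefficient of the characteristic polynomial of~$T$. In particular it is $1$ or
at least~$p$. Its $J$th power is the corresponding quantity for $T^J$, which is
at most $|\det(AB)|_p^{-1}\le N<2^J$. So it equals~$1$. Thus the characteristic
polynomial of~$T$ has integer coefficients.

Suppose that $\tr T\ge h$. By~\eqref{eq-modulus},
\[
 \sum_i|\zeta_i-1|^2\le h\bigl((1+\tfrac1{3n})^2-1\bigr)<1 .
\]
The product of the nonzero numbers among the $\zeta_i-1$ is a nonzero integer, so
there are none. Thus $T$ is unipotent, and each entry in~\eqref{eq-powers} is a
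polynomial in~$i$ of degree less than~$n$. It takes at most $2n^2+1$ values at
$J+1>n(2n^2+1)$ points, so it is constant. As $F$ is injective, we conclude that
$k=1$.

\emph{Step 4: counting.}
Let $g\ne g'$. By Step~3, $h-\tr T$ is a positive integer. By Step~2,
$\rk(T-I_h)=\rk(T_g-T_{g'})\le2j$. So at most $\min\{2j,n\}$ eigenvalues differ
from~$1$, and \eqref{eq-modulus} gives $h-\tr T<4j+1$. Hence the polynomial
\[
 U\ \mapsto\ \prod_{i=1}^{4j}\bigl(h-i-\tr(UT_{g'}^{-1})\bigr)
\]
vanishes at $T_g$ for every $g\ne g'$, but not at $T_{g'}$. These polynomials,
one for each $g'\in\G$, are therefore linearly independent. They have degree at
most $4j$ in at most $n^2$ variables, so $|\G|\le(n^2+1)^{4j}\le n^{9j}$.
\end{proof}

From now until the end of this subsection, $S$ is completely reducible. By adding
an identity block we may assume $n\ge50$. Apply Lemma~\ref{lem-orbits} to each
irreducible summand. After a change of basis we then have
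$S\subseteq\Z^{n\times n}$, and:
\begin{enumerate}
\item[(N1)] distinct elements of $S$ are distinct modulo~$3$;
\item[(N2)] there are nonsingular integer matrices $P,Q$ such that, for all
$s\in S$, the entries of $PsQ$ lie in $[-n^2,n^2]$.
\end{enumerate}
Indeed, elements that agree modulo~$3$ agree on each of the spanning sets~$A$.
For (N2), take the rows of $P$ from the sets~$A$ and the columns of $Q$ from the
sets~$B$. Property (N1) is the fact proved in~\cite{Steinberg}.

The following lemma is the core of the proof. It says that where the rank
decreases slowly, a few tests certify that a factor can be replaced.

\begin{lemma}\label{lem-replace}
Let $m:=n^{15}$, let $t\ge0$ be an integer, and let $q\ge n^{14}$ be squarefree.
Let $w=v_0u_1v_1\cdots u_mv_m$ be a product of elements of~$S$ such that
$\rk_3v_i\le\rk_3w+t$ for all~$i$. Then there are an index~$i$ and a family
consisting of
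\begin{itemize}
\item one test of dimension $2^n$,
\item at most $2t$ tests of dimension $3^n$, and
\item one test of dimension $p^n$ for each prime $p$ dividing~$q$,
\end{itemize}
such that $u_i$ passes all these tests, and replacing $u_i$ by any element of~$S$
that passes them leaves the product unchanged.
\end{lemma}
\begin{proof}
\emph{Step 1: replacements that do not interact.}
In this step all matrices are taken modulo~$3$. Let $r:=\rk_3w$, and choose
$\alpha\in\F_3^{r\times n}$ and $\beta\in\F_3^{n\times r}$ with
$\alpha w\beta=I_r$. A \emph{cut}~$c$ splits the list of $2m+1$ factors into a
prefix and a suffix, possibly empty, with products $w'$ and~$w''$. Put
$\alpha_c:=\alpha w'$ and $\beta_c:=w''\beta$, so that $\alpha_c\beta_c=I_r$.

If $c,c'$ are the cuts just before and after $v_i$, put
\[
 v_i^\circ:=v_i-\beta_c\alpha_{c'}=(I_n-\beta_c\alpha_c)\,v_i .
\]
The row space of $v_i^\circ$ lies in that of~$v_i$. Moreover,
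$v_i^\circ\beta_{c'}=0$, whereas $v_i\beta_{c'}=\beta_c$ has rank~$r$. Hence
$\rk_3v_i^\circ\le\rk_3v_i-r\le t$.

If $c,c'$ are the cuts just before and after $u_i$, put
$g_i(u):=\alpha_cu\beta_{c'}$ for $u\in S$. Call $u$ \emph{admissible at~$i$} if
\begin{equation}\label{eq-admissible}
 \det g_i(u)\ne0,\qquad v_{i-1}^\circ(u-u_i)=0,\qquad (u-u_i)\,v_i^\circ=0 .
\end{equation}
The element $u_i$ is admissible at~$i$, with $g_i(u_i)=I_r$. We claim that if
each $u_i'$ is admissible at~$i$, and $g_i:=g_i(u_i')$, then
\begin{equation}\label{eq-multiplicative}
 v_0u_1'v_1\cdots u_m'v_m=w+w\beta\,(g_1\cdots g_m-I_r)\,\alpha w .
\end{equation}
To see this, substitute $u_i'=u_i+(u_i'-u_i)$ and expand. Consider the term that
uses the differences at $i_1<\cdots<i_k$, where $k\ge1$.
By~\eqref{eq-admissible}, each $v_i$ next to a difference may be replaced by
$v_i-v_i^\circ=\beta_c\alpha_{c'}$. Since $\alpha_c\beta_c=I_r$ at every cut, the
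term becomes
\[
 w\beta\,(g_{i_1}-I_r)\cdots(g_{i_k}-I_r)\,\alpha w .
\]
Summing all terms gives~\eqref{eq-multiplicative}.

\emph{Step 2: choice of the index.}
Let $\G_i\subseteq\GL(r,\F_3)$ be the set of all $g_i(u)$ with $u$ admissible
at~$i$. Multiplying~\eqref{eq-multiplicative} by $\alpha$ on the left and $\beta$
on the right yields $g_1\cdots g_m$. So, by (N1), the \emph{integer} matrix
$v_0u_1'v_1\cdots u_m'v_m$ and the group element $g_1\cdots g_m$ determine each
other. Hence
\[
 F(g_1\cdots g_m):=P\,v_0u_1'v_1\cdots u_m'v_m\,Q
\]
is a well-defined injective map from $\G_1\cdots\G_m$ to $\Z^{n\times n}$. By
(N2), the entries of its values lie in $[-n^2,n^2]$.

Every $\G_i$ contains $I_r$. So the sets $X_i:=\G_1\cdots\G_i$ increase and the
sets $Y_i:=\G_{i+1}\cdots\G_m$ decrease; empty products are $\{I_r\}$. Their
sizes are at most $3^{n^2}$. With $\epsilon=n^{-12}$, each of the two sequences
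of sizes changes by a factor greater than $1+\epsilon$ at most $3n^{14}$ times.
Since $m>6n^{14}$, there is an index~$i$ with
\[
 |X_i|\le(1+\epsilon)|X_{i-1}|\qquad\text{and}\qquad
 |Y_{i-1}|\le(1+\epsilon)|Y_i| .
\]
Put $X:=X_{i-1}$ and $Y:=Y_i$. Then every $g\in\G_i$ satisfies
$|Xg\setminus X|\le\epsilon|X|$ and $|gY\setminus Y|\le\epsilon|Y|$.

For each $x\in X$ and each $y\in Y$, fix admissible replacements that realise it,
and put
\[
 P_x:=Pv_0u_1'\cdots u_{i-1}'v_{i-1},\qquad
 Q_y:=v_iu_{i+1}'\cdots u_m'v_mQ .
\]
Then $F(x\,g_i(u)\,y)=P_xuQ_y$ for all $u$ admissible at~$i$. Stack the $P_x$
vertically into a matrix $\hat P$, and place the $Q_y$ side by side in a matrix
$\hat Q$. The block matrix $(F(xy))_{x,y}=\hat Pu_i\hat Q$ has rank at most~$n$,
so Lemma~\ref{lem-count} applies.

\emph{Step 3: one vector detects every error.}
For $g=g_i(u)\in\G_i$, with $u$ admissible, the integer matrix
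\[
 D_g:=\hat P(u-u_i)\hat Q=\bigl(F(xgy)-F(xy)\bigr)_{x\in X,\,y\in Y}
\]
depends only on~$g$, and it is nonzero if $g\ne I_r$. For $1\le j\le n$,
Lemma~\ref{lem-count} shows that at most $n^{9j}$ elements $g\in\G_i$ have
$\rk D_g=j$. For such a~$g$, let $\Delta$ be a nonzero $j\times j$ minor
of~$D_g$. Then $|\Delta|\le j!\,(2n^2)^j\le n^{4j}$, and $p^{\,j-\rk_pD_g}$
divides $\Delta$ for every prime~$p$. So a uniformly random row~$z$ modulo~$q$
satisfies $zD_g\equiv0\pmod q$ with probability
\[
 \prod_{p\mid q}p^{-\rk_pD_g}\ \le\ |\Delta|\,q^{-j}\ \le\ n^{-10j}.
\]
Since $\sum_{j\ge1}n^{9j}n^{-10j}<1$, some $z$ has $zD_g\not\equiv0\pmod q$ for
all $g\in\G_i\setminus\{I_r\}$. Put $\xi:=z\hat P$. If $u$ is admissible at~$i$
and
\begin{equation}\label{eq-xi}
 \xi u\equiv\xi u_i\pmod q,
\end{equation}
then $g_i(u)=I_r$. By Step~2, replacing $u_i$ by such a~$u$ does not change~$w$.

\emph{Step 4: the tests.}
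By the Cauchy--Binet formula, $u\mapsto\det g_i(u)$ is a test on
$\bigwedge^r\F_3^n$, of dimension at most~$2^n$. The condition that $u$ maps one
given row to another modulo~$p$ is a test on the module that has the set
$\F_p^n$ as a basis. The analogous condition for columns is a test on the module
of $\F_3$-valued functions on columns modulo~$p$. Both have dimension~$p^n$.
Since $v_{i-1}^\circ$ and $v_i^\circ$ have rank at most~$t$, the last two
conditions in~\eqref{eq-admissible} prescribe the images of at most $t$ rows and
$t$ columns modulo~$3$. Condition~\eqref{eq-xi} prescribes the image of one row
modulo each prime divisor of~$q$.
\end{proof}

It remains to combine the lemmas.

\begin{proof}[Proof of Proposition~\ref{prop-reducible}]
Let $t:=\lceil\log n\rceil$. Let $q$ be the shortest product
$2\cdot3\cdot5\cdots$ of consecutive primes that is at least $n^{14}$. By
Chebyshev's estimates, its prime factors are $O(\log n)$, and $q\le n^{O(1)}$. So
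each test in Lemma~\ref{lem-replace} has dimension $2^{O(n\log\log n)}$, and the
product of all the dimensions is at most $2^n3^{2tn}q^n\le2^{O(n\log n)}$.

Multiply these tests together in batches, closing a batch as soon as its
dimension reaches~$2^K$. This gives an equivalent family of
$1+O((n\log n)/K)$ tests of dimension $2^{K+O(n\log\log n)}$. By
Lemma~\ref{lem-semisimple} we have $d\le2^{11K}$. So the length threshold of
Lemma~\ref{lem-tests} for this family is at most an integer
\[
 \ell\ \le\ 2^{O(\varphi(n,\gamma)+n\log\log n)}\ =\ 2^{O(\varphi(n,\gamma))}
\]
that depends only on $n$ and~$\gamma$. The last equality holds because
$\varphi(n,\gamma)$ increases with~$\gamma$, and $\varphi(n,1)=n\log(2+\log n)$.

Let $b:=2n^{15}+1$. Suppose that there is a reduced word of length
$\ell\,b^{\lfloor n/t\rfloor+1}$. Split it into $b$ parts of equal length. If the
rank modulo~$3$ of the image of some part exceeds that of the whole word by more
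than~$t$, pass to that part and repeat. This can happen at most
$\lfloor n/t\rfloor$ times. We thus obtain a reduced word whose $b$ parts have
length at least~$\ell$ and whose images satisfy the hypothesis of
Lemma~\ref{lem-replace}. That lemma selects a part and a family of tests. By
Lemma~\ref{lem-tests}, some word shorter than this part passes the tests.
Substituting it for the part leaves the image unchanged, a contradiction.

Hence $\diam M<\ell\,b^{\lfloor n/t\rfloor+1}\le\ell\cdot2^{O(n)}
\le2^{O(\varphi(n,\gamma))}$.
\end{proof}

\subsection{The General Case}\label{sub-general}

Now let $S$ be arbitrary. Fix a composition series
$0=V_0\subset V_1\subset\cdots\subset V_k=\Q^n$ of invariant row spaces, and let
$n_i:=\dim V_i/V_{i-1}$. Write $\bar s$ for the action of $s\in S$ on
$\bigoplus_iV_i/V_{i-1}$, and $\bar M$ for the corresponding morphism.

\begin{proposition}\label{prop-sensitivity}
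Let $u_1,u_1',\ldots,u_m,u_m'\in S$ satisfy $\bar u_\nu=\bar u_\nu'$ for
all~$\nu$. Then at most $144^n$ of the matrices
\[
 \Delta_\nu:=u_1\cdots u_{\nu-1}(u_\nu'-u_\nu)u_{\nu+1}\cdots u_m
 \qquad(1\le\nu\le m)
\]
are nonzero.
\end{proposition}
\begin{proof}
Let $V_i^\perp$ be the space of columns annihilated by~$V_i$, so that
$V_{i-1}^\perp/V_i^\perp$ is dual to $V_i/V_{i-1}$. Lemma~\ref{lem-orbits} gives
invariant spanning sets $A_i\subseteq V_i/V_{i-1}$ and
$B_i\subseteq V_{i-1}^\perp/V_i^\perp$ of size at most $3^{n_i}$. A row has
\emph{type~$i$} if it lies in $V_i$ and its class lies in~$A_i$. A column has
\emph{type~$i$} if it lies in $V_{i-1}^\perp$ and its class lies in~$B_i$. For
each~$i$, fix $n_i$ rows and $n_i$ columns of type~$i$ whose classes form bases,
and call them \emph{basic}. Then $V_{i-1}$ is spanned by the basic rows of type
less than~$i$, and $V_j^\perp$ by the basic columns of type greater than~$j$. Put
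\[
 \omega_i:=n_i3^{n_i},\qquad \rho_i:=\prod_{h<i}4\omega_h,\qquad
 \sigma_j:=\prod_{h>j}4\omega_h .
\]
Comparison with a geometric series gives
\begin{equation}\label{eq-geometric}
 \sum_{h<i}\omega_h\rho_h\le\rho_i/3,\qquad
 \sum_{h>j}\omega_h\sigma_h\le\sigma_j/3 .
\end{equation}

Let $x$ be a row of type~$i$ and $y$ a column of type~$j$. For $0\le p\le m$ put
$x_p:=xu_1\cdots u_p$ and $y_p:=u_{p+1}\cdots u_my$. The \emph{colour} of~$p$ is
the pair of classes of $x_p$ and $y_p$, an element of $A_i\times B_j$. We claim
that if at most $c$ colours occur, then
\begin{equation}\label{eq-claim}
 |\{\nu: x\Delta_\nu y\ne0\}|\le c\,\rho_i\sigma_j .
\end{equation}
We prove this for all lists of pairs $(u_\nu,u'_\nu)$ simultaneously, by
induction on $i-j$. If $i\le j$, then $x\Delta_\nu\in V_{i-1}\subseteq V_{j-1}$,
so the set is empty. Let $i>j$; then $\rho_i,\sigma_j\ge12$.

Write $(a,b)\to(a',b')$ if some $z\in S$ satisfies $az=a'$ and $b=zb'$. This is a
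preorder on colours, and the colour of~$p$ has an arrow to the colour of $p+1$.
So its equivalence classes partition $\{0,\ldots,m\}$ into intervals with
disjoint sets of colours. Consider one such interval $[p,p']$, with $c'$ colours.
There is $z\in S$ with $x_{p'}z\in x_p+V_{i-1}$ and $zy_p\in y_{p'}+V_j^\perp$.

Let $p<\nu\le p'$. Put $v:=u_{p+1}\cdots u_{p'}$, let $v'$ be the same product
with $u_\nu'$ in place of $u_\nu$, and put $\Delta:=v'-v$. Then
$x\Delta_\nu y=x_p\Delta y_{p'}$. Suppose that
\begin{equation}\label{eq-lower}
 x_p\Delta y'=x'\Delta y_{p'}=x'\Delta y'=0
\end{equation}
for all basic rows $x'$ of type less than~$i$ and all basic columns $y'$ of type
greater than~$j$. Then the bilinear form given by $\Delta$ is constant on
$(x_p+V_{i-1})\times(y_{p'}+V_j^\perp)$. For all $l\ge0$, the row $x_p(v'z)^l$
lies in the first coset and the column $z(vz)^ly_p$ in the second. So for every
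$N\ge1$,
\[
 x_p\bigl((v'z)^N-(vz)^N\bigr)y_p
 =\sum_{l=0}^{N-1}x_p(v'z)^l\,\Delta\,z(vz)^{N-1-l}y_p
 =N\,x_p\Delta y_{p'} .
\]
Since $S$ is finite, it follows that $x\Delta_\nu y=0$.

Thus, if $x\Delta_\nu y\ne0$, one of the numbers in~\eqref{eq-lower} is nonzero.
We bound how often this happens by applying the induction hypothesis to the
sublist with indices $p+1,\ldots,p'$. A pair $(x_p,y')$ or $(x',y_{p'})$ whose
basic vector has type~$h$ produces at most $c'3^{n_h}$ colours. A pair $(x',y')$
of types $h,h'$ produces at most $3^{n_h+n_{h'}}$ colours.
By~\eqref{eq-geometric}, the number of $\nu$ with $p<\nu\le p'+1$ and
$x\Delta_\nu y\ne0$ is therefore at most
\[
 \bigl(\tfrac13+\tfrac13+\tfrac19\bigr)c'\rho_i\sigma_j+1\le c'\rho_i\sigma_j .
\]
Summing over the intervals proves~\eqref{eq-claim}.

Finally, if $\Delta_\nu\ne0$, then $x\Delta_\nu y\ne0$ for some basic $x$
and~$y$. By~\eqref{eq-claim}, the number of such $\nu$ is at most
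\[
 \Bigl(\sum_i\omega_i\rho_i\Bigr)\Bigl(\sum_j\omega_j\sigma_j\Bigr)
 \le\prod_h(4\omega_h)^2\le144^n,
\]
where we used $4\omega_h\le12^{n_h}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The image of $\bar M$ is completely reducible. It is a homomorphic image of~$S$,
so its subgroups have order at most~$\gamma$. By
Proposition~\ref{prop-reducible},
$\ell:=\diam\bar M\le2^{O(\varphi(n,\gamma))}$.

Split a word of length at least $(144^n+1)(\ell+1)$ into $144^n+1$ factors longer
than~$\ell$. For each factor, choose a shorter word with the same image
under~$\bar M$. By Proposition~\ref{prop-sensitivity}, one of these replacements,
made on its own, preserves the image of the whole word under~$M$. Hence
$\diam M<(144^n+1)(\ell+1)\le2^{O(\varphi(n,\gamma))}$.
\end{proof}

\section{Applications}\label{sec-applications}

\subsection{Semigroups with Solvable Subgroups}

We use two classical results. By Minkowski's theorems (see~\cite{Serre}), a
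finite subgroup of $\GL(n,\Q)$ embeds in $\GL(n,\F_3)$, and its $3$-subgroups
have order at most
$3^{\lfloor n/2\rfloor+\lfloor n/6\rfloor+\lfloor n/18\rfloor+\cdots}\le3^{3n/4}$.
By the theorem of P\'alfy~\cite{Palfy} and Wolf~\cite{Wolf}, a solvable group
that acts faithfully and completely reducibly on a finite vector space~$V$ has
order at most $|V|^{9/4}$.

\begin{proof}[Proof of Corollary~\ref{cor-solvable}]
Embed a subgroup $G$ in $\GL(n,\F_3)$, and let it act on the direct sum of the
composition factors of $\F_3^n$. The kernel of this action is a $3$-group. Hence
$|G|\le3^{3n/4}\cdot3^{9n/4}=27^n$, and Theorem~\ref{thm-intro} applies with
$K=O(n)$.

The lower bound is a standard construction. Let $n\ge2$, and list the subsets of
$\{1,\ldots,n\}$ of size $\lfloor n/2\rfloor$ as $U_0,\ldots,U_N$. For
$1\le i\le N$, let $M_i$ be the $0/1$-matrix of the order-preserving bijection
from $U_{i-1}$ to~$U_i$. All products of the $M_i$ are order-preserving partial
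injections, so they form a finite aperiodic semigroup. A product has rank
$\lfloor n/2\rfloor$ only if each of its indices exceeds the previous one by
exactly~$1$. So $M_1\cdots M_N$, which maps $U_0$ onto~$U_N$, equals no shorter
product. Its length is $\binom n{\lfloor n/2\rfloor}-1$.
\end{proof}

\subsection{Weighted Automata}

A weighted automaton over~$\Q$ with $n$ states consists of a morphism
$M:\Sigma^*\to\Q^{n\times n}$, a row~$\alpha$ and a column~$\eta$. It gives the
word~$w$ the weight $\alpha M(w)\eta$. If it has the least number of states among
the automata with this weight function, and only finitely many weights occur,
then $M(\Sigma^*)$ is finite~\cite{MandelSimon}. So Theorem~\ref{thm-main} bounds
the length of a shortest word with a prescribed weight.

\begin{corollary}
Suppose that a minimal weighted automaton over~$\Q$ with $n$ states produces
finitely many weights, and that the subgroups of $M(\Sigma^*)$ have order at
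most~$\gamma$. Then each of these weights is the weight of a word of length
$2^{O(\varphi(n,\gamma))}$. If the subgroups are solvable, length
$2^{O(n\log\log n)}$ suffices.
\end{corollary}

\section{Conclusion}

In finite rational matrix semigroups whose subgroups have order $2^{O(n)}$, the
worst-case length of a shortest product lies between $2^{n-o(n)}$ and
$2^{O(n\log\log n)}$. More generally, length $2^{\Omega(n\log n)}$ can only be
needed in the presence of a subgroup of order $2^{\Omega(n\log n)}$.

Whether $2^{O(n)}$ always suffices remains open, and our proof falls short of it
in two places. The factor $\log\log n$ in the exponent is the depth of the binary
tree in Lemma~\ref{lem-tests}. It would disappear if a bounded number of tests of
dimension $2^{O(n)}$ could serve in the proof of
Proposition~\ref{prop-reducible}. The dependence on~$\gamma$ enters only through
Lemma~\ref{lem-semisimple}. Removing it will require an additional idea, because
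a bound of $2^{O(n)}$ contains the statement that every Cayley graph of the
symmetric group has diameter far below the order of the group. By
Proposition~\ref{prop-sensitivity}, it is enough to settle the question for
completely reducible monoids.

\end{document}
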